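\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[matrix,arrow]{xy}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\dfn}{\textbf}
\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathbb O}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Degrees of automorphisms and the null-Hopf relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dugger and Isaksen that the
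motivic Hopf elements satisfy $(1-\epsilon)\eta=\eta\nu=\nu\sigma=0$
over any commutative ring.  The main point is that the degree of a
multiplicative automorphism of a sphere acts trivially on the Hopf
construction.  No computation of motivic homotopy groups is used.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Every commutative ring $k$ has a motivic stable homotopy category
$\SH(k)$ \cite{MV,J}, and maps between the spheres $S^{p,q}$ of this
category form a bigraded ring $\pi_{*,*}(S)$.  Few elements of this ring
can be written down for all $k$ at once.  Among them are the Hopf
elements
\[
\eta\in\pi_{1,1}(S),\qquad \nu\in\pi_{3,2}(S),\qquad
\sigma\in\pi_{7,4}(S),
\]
which come from multiplying elements of norm one in the split complex
numbers, quaternions, and octonions.  Dugger and Isaksen \cite{DI} proved
that the product of two consecutive Hopf elements vanishes.  Our purpose
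is to show that this follows from cancelling a unit.

\subsection{Background}
Let $\epsilon\in\pi_{0,0}(S)$ be the class of the twist map on
$S^{1,1}\wedge S^{1,1}$.  Morel observed that $\epsilon\eta=\eta$,
because multiplication on $\A^1-0$ is commutative
\cite[Lemma 6.2.3]{M}.  The relations $\eta\nu=0$ and $\nu\sigma=0$ are
harder.  The proof in \cite{DI} starts from the automorphisms
$\theta_t(a,b)=(a,tb)$ of a Cayley-Dickson double, where $t$ has norm
one.  It extracts the relations by means of coherent splittings of
iterated products, a signed three-term formula for the Hopf construction
on a ``melding'' of two pairings, a calculation of the diagonal of
$S^{1,1}$ by explicit homotopies, and Morel's relation
$2\eta+\eta^2\rho=0$, where $\rho$ is the class of the unit $-1$.  Dong
\cite{Do} has since adapted that method to obtain unstable forms of
$\eta\nu=0$.

\subsection{Statement of results}
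We prove the full statement of \cite[Theorem 1.4]{DI}.

\begin{thm}[Dugger-Isaksen]
\label{th:main}
Over any commutative ring $k$, one has
\[ (1-\epsilon)\eta=\eta\nu=\nu\sigma=0 \]
in $\pi_{*,*}(S)$.
\end{thm}

Here is the argument for $\nu\sigma=0$.  Fix a single matrix $t$ in
$SL_2(k)$, and let $d\in\pi_{0,0}(S)$ be the degree of $\theta_t$ on the
sphere of unit octonions.  Since $\theta_t$ preserves multiplication, we
have $d\sigma=d^2\sigma$.  Since $\theta_t$ is invertible, so is $d$, and
therefore $(d-1)\sigma=0$.  But $d$ is also the degree of left
translation by $t$ on $SL_2$.  All of this holds over every ring, so we
may take $t$ to be the universal matrix of determinant one.  In that case
$d-1$ is just another way of writing the Hopf construction on $SL_2$,
which is $\nu$.  The proof of $\eta\nu=0$ is the same, with $\A^1-0$ in
place of $SL_2$.

None of the four tools listed above is needed, and there are no signs or
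orientations to keep track of.  We use only the formal properties of
$\SH(k)$ recalled in Section~\ref{se:setup}.

The geometric input is that of \cite{DI}.  The automorphisms $\theta_t$,
their description on a join, and the stable form of the Hopf construction
all appear there, and we prove again what we need about them.  The link
between actions on spheres and Hopf constructions goes back to
Whitehead's $J$-homomorphism \cite{W}.  Its motivic instances include
Morel's formula $\langle t\rangle=1+\eta[t]$ for the degree of
multiplication by a unit \cite{M}, and Ananyevskiy's description of $\nu$
by the action of $SL_2$ on a Thom space \cite[Lemma 5.1]{A}.  Our
contribution is the argument of Section~\ref{se:null}, which treats one
$t$ at a time, cancels the degree, and only then passes to the universal
$t$.

\subsection{Organization of the paper}
Section~\ref{se:prelim} collects generalities on degrees, Hopf
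constructions, and base change.  Section~\ref{se:CD} introduces the
algebras and the Hopf elements, and Section~\ref{se:null} proves
Theorem~\ref{th:main}.  Appendix~\ref{se:joins} contains the one fact
about joins that we use.

\subsection{Notation}
A \dfn{space} is a simplicial presheaf on smooth $k$-schemes.  Spaces
carry no basepoints, and an \dfn{equivalence} is a motivic weak
equivalence.  We abbreviate the spectrum $\Sigma^\infty(X_+)$ to $X_+$.
The symbol $\Sigma$ means simplicial suspension, and $\A^r-0$ is the
complement of the zero section.

\section{Preliminaries}
\label{se:prelim}

\subsection{Basic setup}
\label{se:setup}
We take the following foundational facts as known.  See \cite{MV,J} for
the first two and \cite[Sections 1.1 and 1.4]{CD} for the third.
Arbitrary base rings are treated in \cite[Appendix C]{H}.
\begin{enumerate}[(1)]
\item
$\SH(k)$ is the homotopy category of a stable symmetric monoidal model
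category with unit $S$, and the spheres $S^{p,q}$ are invertible under
the smash product.  The functor $X\mapsto X_+$ is symmetric monoidal,
inverts equivalences, and preserves homotopy pushouts.
\item
A smooth scheme covered by two open subschemes is their homotopy pushout
along the intersection.  A map of smooth schemes is an equivalence if,
Zariski locally on the target, it is a projection $U\times\A^r\to U$.
\item
A map $p\colon\Spec R\to\Spec k$ gives an exact symmetric monoidal base
change functor $E\mapsto E_R$ from $\SH(k)$ to $\SH(R)$, extending base
change of spaces.  If $p$ is smooth then this functor has a left adjoint
$p_\sharp$, induced by regarding smooth $R$-schemes as $k$-schemes, and
the canonical map $p_\sharp(E'\wedge E_R)\to p_\sharp E'\wedge E$ is an
isomorphism.
\end{enumerate}
The elements in Theorem~\ref{th:main} are pulled back from $\Z$.  So it
would be enough to know these facts for $\Z$ and for the coordinate rings
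of $\A^1-0$ and $SL_2$ over $\Z$.

\subsection{Degrees}
The commutative ring $\pi_{0,0}(S)=[S,S]$ acts on every group $[E,F]$ by
the smash product.  Composition and smash product of maps are bilinear
for this action.  Call $E$ a \dfn{homotopy sphere} if it is isomorphic to
some $S^{p,q}$.  Smashing with $E$ is then a self-equivalence of
$\SH(k)$, so every map $f\colon E\to E$ has the form
\[ f=\deg(f)\cdot\id_E \]
for a unique element $\deg(f)$ of $\pi_{0,0}(S)$, its \dfn{degree}.
Automorphisms have invertible degree.  The degree is unchanged if $f$ is
conjugated by an isomorphism or smashed with the identity of a homotopy
sphere.  By definition, $\epsilon$ is the degree of the twist map on
$S^{1,1}\wedge S^{1,1}$.

A map $f$ between homotopy spheres becomes a suspension of an element
$\alpha$ of $\pi_{*,*}(S)$ once its source and target are identified with
spheres.  We say that $f$ \dfn{represents} $\alpha$.  Other
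identifications change $\alpha$ by a unit of $\pi_{0,0}(S)$.  If $g$
represents $\beta$, then $f\wedge g$ represents $\alpha\beta$ up to such
a unit.  Thus $\alpha\beta=0$ if and only if $f\wedge g=0$, whatever
identifications are chosen.

\subsection{The Hopf construction}
\label{se:Hopf}
For a space $X$, let $u\colon X_+\to S$ be induced by $X\to *$, and let
$\ol X$ be the homotopy fiber of $u$.  All of our spaces will admit a
point $*\to X$.  Any such point splits $u$.  It therefore gives a
decomposition $X_+\cong S\vee\ol X$ and identifies $\ol X$ with the
suspension spectrum of the pointed space $X$.  In particular
$\ol X\to X_+$ is a kernel of $u$ in the additive category $\SH(k)$.
Every map $f\colon X\to Y$ induces $\ol f\colon\ol X\to\ol Y$, with no
condition on basepoints.

Now let $f\colon X\times Y\to Z$ be a pairing.  The composite of
$f_+\colon X_+\wedge Y_+\to Z_+$ with $u$ is $u\wedge u$, which vanishes
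on $X_+\wedge\ol Y$.  So $f_+$ restricts uniquely to maps
\[
f'\colon X_+\wedge\ol Y\to\ol Z
\qquad\text{and}\qquad
H(f)\colon\ol X\wedge\ol Y\to\ol Z.
\]
We call $H(f)$ the \dfn{Hopf construction} on $f$.  Lemma~\ref{le:join}
checks that it agrees with the usual construction by joins, which is the
definition in \cite{DI}.  By uniqueness, $H(f)$ is natural in the pairing
$f$, and both $f'$ and $H(f)$ commute with base change.

\subsection{Universal points}
Let $G=\Spec R$ be smooth over $k$.  The identity of $G$ is a point $t$
in $G(R)$, the \dfn{universal point}.  It gives a map
$t\colon S\to(G_R)_+$ in $\SH(R)$.  For $f\colon G_+\wedge E\to F$ in
$\SH(k)$, define the \dfn{value} of $f$ at $t$ to be
\[ f(t)=f_R\circ(t\wedge\id)\colon E_R\to F_R. \]
The following is a form of the Yoneda lemma.

\begin{lemma}
\label{le:Yoneda}
Two maps $G_+\wedge E\to F$ with the same value at the universal point
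are equal.
\end{lemma}

\begin{proof}
Let $p\colon G\to\Spec k$ be the structure map.  Then $p_\sharp S=G_+$,
and the unit $S\to(p_\sharp S)_R$ is given by the diagonal section of
$G\times G\to G$, which is $t$.  The isomorphism
$p_\sharp(E_R)\to G_+\wedge E$ of Section~\ref{se:setup}(3) is by
definition adjoint to $t\wedge\id$.  Hence $f\mapsto f(t)$ is the
composite of bijections
$[G_+\wedge E,F]\cong[p_\sharp(E_R),F]\cong[E_R,F_R]$.
\end{proof}

\section{Cayley-Dickson algebras and Hopf maps}
\label{se:CD}

\subsection{The split algebras}
We use the algebras of \cite[Section 4]{DI}, regarded as affine spaces
over $k$.  Let $A_\HH$ be the algebra of $2\times2$ matrices, and let
$A_\C$ be the subalgebra of diagonal matrices $(a_1,a_2)$.  In both, write
$a^*$ for the adjugate of $a$ and $n(a)$ for its determinant.  Then
$(ab)^*=b^*a^*$ and $a^*a=n(a)$.

If $A$ is one of these two algebras, its \dfn{double} $D(A)$ is
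$A\times A$ with product and norm
\[
(a,b)(c,d)=(ac-d^*b,\;da+bc^*),\qquad n(a,b)=n(a)+n(b).
\]
This norm is multiplicative: on expanding the norm of a product by
$n(x+y)=n(x)+n(y)+\tr(xy^*)$, the cross terms $-\tr(acb^*d)$ and
$\tr(dacb^*)$ cancel.  The formula
\[
\bigl((a_1,a_2),(b_1,b_2)\bigr)\mapsto
\begin{bmatrix} a_1&b_1\\-b_2&a_2\end{bmatrix}
\]
identifies $D(A_\C)$ with $A_\HH$, preserving products and norms.  The
split octonions are $A_\OO=D(A_\HH)$.

Let $S_\C$, $S_\HH$, and $S_\OO$ be the subschemes $n=1$ in the three
algebras.  Each has a multiplication $\mu$.  Note that
$S_\C\cong\A^1-0$ and $S_\HH=SL_2$ as group schemes.  From now on $G$ and
$X$ denote the subschemes $n=1$ in $A$ and $D(A)$, so that
\[ (G,X)=(S_\C,S_\HH)\qquad\text{or}\qquad(G,X)=(S_\HH,S_\OO). \]
For $t$ in $G(k)$, define
\[
L_t\colon G\to G,\quad a\mapsto ta,
\qquad\text{and}\qquad
\theta_t\colon X\to X,\quad (a,b)\mapsto(a,tb).
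\]
The second map makes sense because $n(tb)=n(b)$.  The next two lemmas
record the geometry behind \cite[Lemmas 5.1, 5.3, and 5.6]{DI}.

\begin{lemma}
\label{le:theta}
The map $\theta_t$ is an automorphism of $X$ that preserves
multiplication.
\end{lemma}

\begin{proof}
Its inverse is $\theta_{t^*}$.  Since $A$ is associative and $t^*t=1$,
\[
(a,tb)(c,td)=(ac-d^*t^*tb,\;tda+tbc^*)
=\bigl(ac-d^*b,\;t(da+bc^*)\bigr).\qedhere
\]
\end{proof}

\begin{lemma}
\label{le:X-join}
There is an isomorphism $\ol X\cong\Sigma(\ol G\wedge\ol G)$ that carries
$\ol{\theta_t}$ to $\Sigma(\id\wedge\ol{L_t})$ for all $t$ in $G(k)$.
\end{lemma}

\begin{proof}
If $A=A_\HH$, let $V=\A^2$ and let $v\colon A\to V$ take a matrix to its
first column.  If $A=A_\C$, let $V=\A^1$ and $v(a_1,a_2)=a_1$.  In both
cases $G$ acts linearly on $V$, and $v(ta)=tv(a)$.  Put $W=V-0$.

Up to the order and signs of the coordinates, each of the maps
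\[
v\colon G\to W
\qquad\text{and}\qquad
v\times v\colon X\to(V\times V)-0
\]
is a projection $\{x_1y_1+\cdots+x_ry_r=1\}\to\A^r-0$,
$(x,y)\mapsto x$.  Where $x_i$ is invertible we can solve for $y_i$, so
this is locally a projection with fiber $\A^{r-1}$.  Both maps are
therefore equivalences.  They carry $L_t$ to $t$ and $\theta_t$ to
$\id\times t$, respectively.

The scheme $(V\times V)-0$ is covered by $W\times V$ and $V\times W$.  So
it is the homotopy pushout of the top row of
\[
\xymatrix{
W\times V\ar[d] & W\times W\ar[l]\ar[r]\ar@{=}[d] & V\times W\ar[d]\\
W & W\times W\ar[l]\ar[r] & W.
}
\]
The vertical projections are equivalences, and the homotopy pushout of
the bottom row is the join $W*W$.  The diagram is compatible with the
action of $t$ on the second coordinate.  We have found a chain of
equivalences from $X$ to $G*G$ that carries $\theta_t$ to $\id*L_t$.
Now apply Lemma~\ref{le:join}.
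\end{proof}

\subsection{The Hopf maps}
Since $\ol{S_\C}\cong S^{1,1}$, Lemma~\ref{le:X-join} shows that
$\ol{S_\HH}\cong S^{3,2}$ and then that $\ol{S_\OO}\cong S^{7,4}$.

\begin{defn}[{\cite[Definition 4.7]{DI}}]
The elements $\eta$, $\nu$, and $\sigma$ are those represented by
$H(\mu)$ for the multiplications on $S_\C$, $S_\HH$, and $S_\OO$,
respectively.
\end{defn}

Particular identifications with spheres are fixed in \cite{DI}.  They
affect these elements only by units, so they have no bearing on
Theorem~\ref{th:main}.  Its first relation has the following proof, due
to Morel.

\begin{lemma}
\label{le:epsilon}
$(1-\epsilon)\eta=0$.
\end{lemma}

\begin{proof}
Multiplication on $S_\C$ is commutative, so $H(\mu)\circ T=H(\mu)$, where
$T$ is the twist map on $\ol{S_\C}\wedge\ol{S_\C}$.  But
$T=\epsilon\cdot\id$.
\end{proof}

\section{The null-Hopf relation}
\label{se:null}

We prove $\eta\nu=0$ and $\nu\sigma=0$ together.  The first step has
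nothing to do with Cayley-Dickson algebras.

\begin{lemma}
\label{le:cancel}
Let $Y$ be a space with a point, such that $\ol Y$ is a homotopy sphere.
Let $\mu\colon Y\times Y\to Y$ be a pairing, and let $\theta$ be an
automorphism of $Y$ with $\theta\mu=\mu(\theta\times\theta)$.  Then
$\deg(\ol\theta)\cdot H(\mu)=H(\mu)$.
\end{lemma}

\begin{proof}
Let $d=\deg(\ol\theta)$.  Naturality of the Hopf construction gives
\[
d\cdot H(\mu)=\ol\theta\circ H(\mu)
=H(\mu)\circ(\ol\theta\wedge\ol\theta)=d^2\cdot H(\mu).
\]
Multiply by $d^{-1}$.
\end{proof}

Now return to the pair $(G,X)$, and write $\mu_G$ and $\mu_X$ for the two
multiplications.

\begin{cor}
\label{co:fixed}
For every commutative ring $k$ and every $t$ in $G(k)$, one has
$\deg(\ol{L_t})\cdot H(\mu_X)=H(\mu_X)$.
\end{cor}

\begin{proof}
Lemmas~\ref{le:theta} and~\ref{le:cancel} give this with $\theta_t$ in
place of $L_t$.  The two degrees are equal by Lemma~\ref{le:X-join}.
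\end{proof}

\begin{prop}
\label{pr:null}
$H(\mu_G)\wedge H(\mu_X)=0$.
\end{prop}

\begin{proof}
Write $G=\Spec R$, let $t$ in $G(R)$ be the universal point, and put
$h=H(\mu_X)$.  Consider the two maps
\[
\mu_G',\ u\wedge\id\colon G_+\wedge\ol G\to\ol G,
\]
where $\mu_G'$ is as in Section~\ref{se:Hopf}.  Their values at $t$ are
$\ol{L_t}$ and the identity.  By Corollary~\ref{co:fixed} over the ring
$R$,
\[
\ol{L_t}\wedge h_R=\id\wedge\bigl(\deg(\ol{L_t})\cdot h_R\bigr)
=\id\wedge h_R.
\]
So Lemma~\ref{le:Yoneda} shows that
\[
\mu_G'\wedge h=u\wedge\id\wedge h\colon\
G_+\wedge\ol G\wedge\ol X\wedge\ol X\to\ol G\wedge\ol X
\]
in $\SH(k)$.  Restrict both sides along $\ol G\to G_+$.  The left side
becomes $H(\mu_G)\wedge h$ by definition.  The right side becomes zero,
because $\ol G$ is the kernel of $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The first relation is Lemma~\ref{le:epsilon}.  Proposition~\ref{pr:null}
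gives $\eta\nu=0$ when $(G,X)=(S_\C,S_\HH)$, and it gives $\nu\sigma=0$
when $(G,X)=(S_\HH,S_\OO)$.
\end{proof}

\begin{remark}
One can see where the calculations of \cite{DI} have gone.  Write the
degree of $\theta_t$ at the universal point as $d=1+x$.  The equation
$d^2h=dh$ then reads $(2x+x^2)h=xh$.  The melding formula in effect
evaluates $2x+x^2$, and the term $x^2$ is the reason that the diagonal of
$G$ has to be computed.  But the two sides differ by $(1+x)xh$, and $1+x$
is a unit whatever $x^2$ may be.
\end{remark}

\appendix

\section{Joins}
\label{se:joins}

The \dfn{join} $Y*Y'$ of two spaces is the homotopy pushout of the
projections $Y\leftarrow Y\times Y'\to Y'$.  A pairing
$f\colon Y\times Y'\to Z$ maps this diagram to $*\leftarrow Z\to *$, and
so gives a map from $Y*Y'$ to the suspension of $Z$.  This is the
classical Hopf construction, as used in \cite[Appendix C]{DI}.  The
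following lemma is standard.

\begin{lemma}
\label{le:join}
For spaces $Y$ and $Y'$ that admit points, there is an isomorphism
$\ol{Y*Y'}\cong\Sigma(\ol Y\wedge\ol{Y'})$, natural for all maps of $Y$
and $Y'$.  It carries the classical Hopf construction on $f$ to
$\Sigma H(f)$.
\end{lemma}

\begin{proof}
The functor $Y\mapsto\ol Y$ preserves homotopy pushouts, since it is the
homotopy fiber of a map between two functors to spectra that do.  So there
is a natural Mayer-Vietoris triangle
\[
\ol{Y\times Y'}\xrightarrow{\ q\ }\ol Y\vee\ol{Y'}\longrightarrow
\ol{Y*Y'}\xrightarrow{\ \partial\ }\Sigma\,\ol{Y\times Y'},
\]
in which the components of $q$ are induced by the two projections, up to
sign.  For the diagram $*\leftarrow Z\to *$ the corresponding boundary
map is an isomorphism onto $\Sigma\ol Z$, since $\ol{*}=0$.  Comparing
the two triangles identifies the classical Hopf construction with
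$\Sigma\ol f\circ\partial$.

Choose points and expand
$(Y\times Y')_+=(S\vee\ol Y)\wedge(S\vee\ol{Y'})$.  This gives
\[
\ol{Y\times Y'}\cong\ol Y\vee\ol{Y'}\vee(\ol Y\wedge\ol{Y'}),
\]
and up to signs $q$ is the projection onto the first two summands.  Thus
$q$ is a split epimorphism whose kernel is the inclusion
$j\colon\ol Y\wedge\ol{Y'}\to\ol{Y\times Y'}$.  The map $j$ is natural
and does not depend on the points.  By exactness $\partial$ is also a
kernel of $\Sigma q$, so there is a unique isomorphism
$\phi\colon\ol{Y*Y'}\to\Sigma(\ol Y\wedge\ol{Y'})$ with
$\Sigma j\circ\phi=\partial$.  It is natural because $\partial$ and $j$
are natural and $\Sigma j$ is a monomorphism.  Finally,
$\ol f\circ j=H(f)$ by definition, so
$\Sigma\ol f\circ\partial=\Sigma H(f)\circ\phi$.
\end{proof}

\end{document}
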